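\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\newcommand{\calH}{\mathcal H}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Shafarevich Finiteness for Families with Prescribed Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a family of canonically polarized manifolds with given Hilbert polynomial over a fixed curve is determined, up to finitely many possibilities, by the formal neighborhood of the singular locus of one degenerate fiber of its relative canonical model. We assume that the total space is smooth or that this fiber is not klt. The singular locus may have any dimension, and the fiber may be reducible or nonreduced. The underlying rigidity theorem holds for all manifolds with semiample canonical bundle. For isolated singularities we also give a criterion in terms of the spectrum at a single point. The proof combines the theory of minimal exponents with a Schwarz lemma for iterated Higgs fields.
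\end{abstract}

\subjclass[2020]{14D22, 14D07, 32S35}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By the theorem of Parshin and Arakelov \cite{Par68,Ara71}, conjectured by Shafarevich, a fixed complex curve carries only finitely many non-isotrivial smooth families of curves of a given genus at least two. For fibers of higher dimension this is false, since families can deform over a fixed base. It is a long-standing problem to find the additional conditions under which rigidity and finiteness hold; see \cite{Vie01,Kov05}. We show that a nontrivial deformation must already be visible along the singular locus of a single degenerate fiber. Prescribing the family there restores finiteness.

\subsection*{A finiteness theorem}
Let $C$ be a smooth projective curve, $S\subset C$ a dense open subset and $0\in C\setminus S$. Put $S_0=S\cup\{0\}$.

\begin{assumption}\label{assum}
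The morphism $\ol X\to S_0$ is flat and projective. Over $S$ it is smooth, with connected fibers of dimension $n\geq1$. The variety $\ol X$ has canonical singularities, $K_{\ol X}$ is relatively semiample, and the scheme-theoretic fiber $X_0$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $X_0$ is singular and $\ol X$ is smooth;
\item[(b)] $X_0$ is not a normal variety with klt singularities.
\end{enumerate}
\end{assumption}

Condition (b) includes all reducible, nonreduced and nonnormal fibers. Let $\Sigma\subset X_0$ be the locus where $\ol X\to S_0$ is not smooth, with its reduced structure. We write $\Sigma^{(\ell)}\subset\ol X$ for the subscheme defined by $I_\Sigma^\ell$, and $\widehat X$ for the formal completion of $\ol X$ along $\Sigma$. If $\ol X$ is smooth and $\Sigma$ is finite, then $\widehat X\to C$ records just the right equivalence classes of the critical points.

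A smooth family $X\to S$ of canonically polarized manifolds has a unique relative canonical model $\ol X\to S_0$ \cite{BCHM}. For this model, Assumption~\ref{assum} reduces to (a) or (b).

\begin{thm}\label{thm:finite}
Fix a polynomial $h$ and a formal scheme $\mathfrak X$ over $C$. Up to isomorphism, there are only finitely many smooth families $X\to S$ of canonically polarized manifolds with Hilbert polynomial $h$ whose relative canonical model satisfies Assumption~\ref{assum} and has $\widehat X\cong\mathfrak X$ over $C$.
\end{thm}

This follows from a rigidity theorem that does not require general type. By a \textbf{deformation} we mean a flat projective morphism $Z\to S_0\times B$, with $B$ a smooth connected affine curve, such that every member $Z_b\to S_0$ satisfies Assumption~\ref{assum}. We call it \textbf{birationally trivial} if $Z_s\to B$ is birationally isotrivial for very general $s\in S$.

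\begin{thm}\label{thm:rigid}
Let $Z\to S_0\times B$ be a deformation. Suppose that, for each $\ell$, the schemes $\Sigma_b^{(\ell)}\subset Z_b$ are mutually isomorphic over $C$ for all but finitely many $b$. Then the deformation is birationally trivial.
\end{thm}

For isolated singularities, one point carries the obstruction. We normalize spectral numbers to lie in $(0,n+1)$ and denote the Milnor fiber at $p$ by $F_p$.

\begin{thm}\label{thm:isolated}
Let $Z\to S_0\times B$ be a deformation that is not birationally trivial. Suppose that the $Z_b$ are smooth and that the fibers $Z_{0,b}$ have isolated singularities. Let $b$ be general, let $\alpha$ be the smallest spectral number occurring on $Z_{0,b}$, and let $p$ be any point where it occurs. Put $\lambda=e^{-2\pi i\alpha}$ and $q=\lceil\alpha\rceil-1$. Then, for some $k$,
\[
\Gr_F^{n-q}\Gr^W_k\mathrm H^n(F_p)_\lambda\neq0
\quad\text{and}\quad
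\Gr_F^{n-q-1}\Gr^W_k\mathrm H^n(F_p)_\lambda\neq0 .
\]
In particular, $\alpha+1$ is a spectral number at $p$.
\end{thm}

\begin{cor}\label{cor:gap}
Fix $h$. Only finitely many smooth canonically polarized families over $S$ with Hilbert polynomial $h$ have the following properties: $\ol X$ is smooth, $X_0$ has isolated singularities, and its smallest spectral number $\alpha$ occurs at a point where $\alpha+1$ is not a spectral number.
\end{cor}

For example, the spectral condition holds for every semiquasihomogeneous germ with principal part $\sum z_i^{a_i}$ and pairwise coprime exponents. No condition is imposed at the other singular points, apart from the minimality of $\alpha$.

The degenerations left open by Theorem~\ref{thm:finite} are those with $X_0$ klt and $\ol X$ singular; see Remark~\ref{rmk:open}.

\subsection*{Previous works}
Boundedness of canonically polarized families is due to Bedulev--Viehweg \cite{BV00} and Kov\'acs--Lieblich \cite{KL10}. Viehweg--Zuo \cite{VZ03} and Kov\'acs \cite{Kov05} proved rigidity when the $n$-th iterated Kodaira--Spencer map is nonzero, and Patakfalvi \cite{Pat14} studied towers of curve fibrations. Javanpeykar--Sun--Zuo \cite{JSZ} obtained finiteness by prescribing sufficiently many smooth fibers. In Theorem~\ref{thm:finite} the prescribed data may be supported at one point of one fiber.

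Criteria in terms of singular fibers were found for Calabi--Yau families. Zhang \cite{Zha04} treated Lefschetz pencils and maximally unipotent monodromy. Sun--Yu--Zuo \cite{SYZ} proved rigidity when the total space is smooth, the singularities are isolated, and their summed mixed spectrum is concentrated. As in their proof, we obtain two adjacent Hodge components in Theorem~\ref{thm:isolated} from the nonvanishing of a top form on a Milnor fiber. Their argument also uses the local Torelli theorem and a tensor product decomposition over $S\times B$. Neither is available for the variations used here.

\subsection*{Methods}
Following Viehweg--Zuo \cite{VZ01}, we take the $m$-th root $\Omega$ of a relative pluricanonical form. If the deformation is not birationally trivial, this form can be chosen to vanish over a point $x$ of the compactification $\ol B$. We show that a singular fiber forces some iterate $\theta(\partial_s)^q\Omega$ of the Higgs field to have a pole along $s=0$.

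The main step is to prove that the leading coefficient $e$ of this pole is regular on all of $\ol B$ and vanishes at $x$. The difficulty is that the cyclic cover has an extra discriminant, which meets $s=0$ and destroys the product structure of the base. We overcome it by a Schwarz lemma whose constant does not depend on that discriminant. Negativity of the kernel of a Higgs field \cite{Zuo00} then gives $\theta(\partial_b)e\neq0$. On the other hand, if the deformation is trivial to high order along $\Sigma$, then $\theta(\partial_b)\theta(\partial_s)^q\Omega$ is bounded, so that $\theta(\partial_b)e=0$.

\subsection*{Organization of the Paper}
Section~\ref{sec:pole} produces the pole, and Section~\ref{sec:est} contains the analytic estimates. Theorems~\ref{thm:rigid} and~\ref{thm:isolated} are proved in Sections~\ref{sec:lead} and~\ref{sec:iso}. Section~\ref{sec:fin} deduces the finiteness statements and gives examples.

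\subsection*{Notations and Conventions}
All varieties are complex. The letter $s$ also denotes a local parameter of $C$ at $0$. For a pluricanonical form $\sigma$ of degree $m$, we write $|\sigma|^{2/m}$ for the associated measure. We abbreviate variation of Hodge structures to VHS and mixed Hodge structure to MHS. Our terminology for singularities of pairs is that of \cite{KM98}.

\section{Vanishing cycles and poles of the Higgs field}\label{sec:pole}

\subsection{Hodge bundles near the boundary}
Consider a polarized VHS with quasi-unipotent local monodromy, Hodge bundles $E^p=F^p/F^{p+1}$, Higgs field $\theta$ and Hodge norm $\|\cdot\|$. We use three standard facts \cite{Sch73,CKS86,Kas86}.

\smallskip
(H1) On a curve with coordinate $z$, a holomorphic section $\xi$ of $E^p$ satisfies, away from its zeros,
\[
\partial_z\partial_{\bar z}\log\|\xi\|^2\geq
\frac{\|\theta(\partial_z)^*\xi\|^2-\|\theta(\partial_z)\xi\|^2}{\|\xi\|^2}.
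\]

(H2) On a punctured disk, make the monodromy unipotent by putting $s=t^r$. For a meromorphic section $\xi$ of the canonical extension of $E^p$, or of the flat bundle, put $\ord\xi=\frac1r\ord_t\xi$. A holomorphic section $\xi$ on the punctured disk is meromorphic of order at least $\beta$ if and only if $\|\xi\|=O(|s|^{\beta-\eps})$ for all $\eps>0$. The operator $\theta(s\partial_s)$ does not lower the order. At $t=0$ it is induced by a nonzero multiple of the monodromy logarithm $N$.

(H3) On $(\Delta^*)^2$ with coordinates $(u,w)$ and unipotent monodromy, the $F^p$ extend to subbundles of the canonical extension. The restriction to $u=0$, with the monodromy weight filtration $W$, is the canonical extension of an admissible variation of MHS. In particular, the sheaves $\Gr_F^p\Gr^W_k$ are locally free on $\{u=0\}$, and they are the canonical extensions of the Hodge bundles of the polarizable variations $\Gr^W_k$.

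\subsection{Roots of pluricanonical forms}\label{ss:root}
Let $Z\to U$ be a smooth projective family of $n$-folds. Let $\sigma$ be a section of $\omega_{Z/U}^m$ whose divisor is smooth over $U$, or empty. In the total space of $\omega_{Z/U}$, with tautological section $\tau$, the equation $\tau^m=\sigma$ defines a finite cover $\nu\colon Y\to Z$ that is smooth over $U$. The section $\tau$ gives a relative $n$-form $\Omega$ on $Y$. We regard $\Omega$ as a section of $E^n$ for the VHS on the primitive middle cohomology of $Y/U$. Up to a constant factor,
\[
\|\Omega\|^2=\int_{Z_u}|\sigma|^{2/m}.
\]
When $s$ is a coordinate on the base, we put $\Omega_j=\theta(\partial_s)^j\Omega$.

For the rest of this section, let $\ol X$ satisfy Assumption~\ref{assum}. Suppose that $\omega^{[m]}_{\ol X/S_0}$ is invertible and is generated near $X_0$ by a finite-dimensional space of sections. Let $\sigma$ be a general member of this space. By Bertini's theorem and generic smoothness, the construction applies over a punctured neighborhood of $0$.

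\begin{prop}\label{prop:pole}
There is an integer $j$ with $\ord\Omega_j<0$.
\end{prop}

\begin{proof}[Proof in case \textup{(b)}]
We first show that $\|\Omega\|$ is unbounded. Take a log resolution $\mu\colon\widetilde X\to\ol X$ of $(\ol X,X_0)$ that is an isomorphism over $S$. Write $\mu^*X_0=\sum N_iD_i$ and $K_{\widetilde X}=\mu^*K_{\ol X}+\sum k_iD_i$. If $\|\Omega\|$ were bounded, then
\[
\int_{|s|<\delta}|s|^{-2c}\Bigl(\int_{X_s}|\sigma|^{2/m}\Bigr)\,i\,ds\wedge d\bar s
=O\Bigl(\frac1{1-c}\Bigr)\qquad(c\to1^-).
\]
On $\widetilde X$, away from the pullback of $\operatorname{div}\sigma$, the integrand is locally comparable to $\prod|z_i|^{2(k_i-cN_i)}$. Since $\sigma$ is general, this pullback contains no stratum of $\sum D_i$. Hence $k_i-N_i\geq-1$ for all $i$, and the divisors for which equality holds are pairwise disjoint. They include the components of the strict transform of $X_0$. By the connectedness theorem \cite[Theorem~5.48]{KM98}, none of them is exceptional. Thus $(\ol X,X_0)$ is plt, and $X_0$ is normal and klt by \cite[5.50, 5.51]{KM98}. This contradicts (b).

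If $\ord\Omega<0$, we are done. Otherwise $\Omega$ has a value $v\in F^n$ in the limiting MHS. If $Nv=0$, then $\Omega$ converges to $v$ in a flat frame on each sector. Since $\|\Omega\|^2$ is given by the flat pairing of $\Omega$ with $\ol\Omega$, it would be bounded. So $Nv\neq0$. As $F^{n+1}=0$ and $N$ has type $(-1,-1)$, the class of $Nv$ in $\Gr_F^{n-1}$ is nonzero. Therefore $\ord\Omega_1=-1$.
\end{proof}

\subsection{Minimal exponents}
Let $s$ be a nonconstant function on a smooth variety. Its minimal exponent $\widetilde\alpha_y$ at a point $y$ of $\{s=0\}$ is the negative of the largest root of the reduced local Bernstein--Sato polynomial. It is finite exactly at the singular points. At an isolated singular point it is the smallest spectral number.

Let $\calB=\bigoplus_{i\geq0}\calO\,\partial_s^i\delta$ be the direct image of $\calO$ under the graph embedding. Put $F_j\calB=\bigoplus_{i\leq j}\calO\,\partial_s^i\delta$, and index the $V$-filtration so that $\partial_ss-c$ is nilpotent on $\Gr_V^c$. Saito's criterion (\cite{Sai94}; see also \cite{MP20}) states that, for $j\geq0$ and $0<c\leq1$,
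\begin{equation}\label{eq:saito}
\partial_s^j\delta\in V^c\calB\text{ near }y
\quad\Longleftrightarrow\quad\widetilde\alpha_y\geq j+c .
\end{equation}
The next lemma proves Proposition~\ref{prop:pole} in case (a).

\begin{lem}\label{lem:minexp}
Assume \textup{(a)}, and let $\alpha$ be the least minimal exponent at a point of $X_0$. Write $\alpha=q+\gamma$, with $q$ an integer and $0<\gamma\leq1$. Then
\[
\ord\nabla_{\partial_s}^q\Omega=\ord\Omega_q=\gamma-1.
\]
If $\gamma=1$, then moreover $\ord\Omega_{q+1}=-1$.
\end{lem}

\begin{proof}
The divisor $H=\operatorname{div}\sigma$ is smooth near $X_0$, is transversal to a Whitney stratification of $X_0$, and misses some point with minimal exponent $\alpha$. Thus $\tau^m=\sigma$ defines a smooth variety $\ol Y$ over a neighborhood of $0$. Away from $H$, the cover is \'etale and $ds\wedge\Omega$ generates $\omega_{\ol Y}$.

The $V$-filtration commutes with transversal restriction \cite{DMST}, so the minimal exponents of $s|_H$ are at least $\alpha$. Minimal exponents do not increase under restriction to a smooth subvariety \cite[Theorem~E]{MP20}. Applying this to the ramification divisor, which is isomorphic to $H$, we see that $\widetilde\alpha_y\geq\alpha$ everywhere on the central fiber of $\ol Y$. Equality holds at some point $y_0$ where $ds\wedge\Omega$ does not vanish.

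We now work on $\ol Y$. Put $(j,c)=(q,\gamma)$ if $\gamma<1$, and $(j,c)=(q+1,0)$ if $\gamma=1$. By \eqref{eq:saito}, we have $F_{j-1}\calB\subset V^1\calB$ and $\partial_s^j\delta\in V^c\calB$, and the class of $\partial_s^j\delta$ in $\Gr_V^c\calB$ is nonzero at $y_0$. In the de Rham complex of $\Gr_V^c\calB$, the step $F_{j-1}$ therefore vanishes, and $F_j$ is the single sheaf $\omega_{\ol Y}\otimes F_j\Gr_V^c\calB$.

Let $\calM$ be the middle direct image of $\calB$ on the base, indexed so that $F_i\calM$ restricts to $F^{n-i}\mathrm H^n(Y_s)$ for $s\neq0$. Projective direct images of Hodge modules are strict and commute with the filtered functors $\Gr_V^c$ \cite[3.3.17, 5.3.1]{Sai88}. Hence
\begin{equation}\label{eq:low}
F_{j-1}\Gr_V^c\calM=0,\qquad
F_j\Gr_V^c\calM=\mathrm H^0(\omega_{\ol Y}\otimes F_j\Gr_V^c\calB).
\end{equation}
The class of $\partial_s^j\Omega$ corresponds to $(ds\wedge\Omega)\otimes[\partial_s^j\delta]$, so it is nonzero in $\Gr_V^c\calM$.

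By the decomposition theorem, $\calM$ is the filtered direct sum of an intermediate extension $\calM'$ and a module supported at $0$. The sheaf $F_0\calM$ is the direct image of $\omega_{\ol Y}$ and has no torsion, so $\Omega\in\calM'$. For $c'>0$, the module $V^{c'}\calM'$ consists of the sections of order at least $c'-1$, and $F_iV^{c'}\calM'$ consists of those that lie in $F^{n-i}$ \cite[\S3.2]{Sai88}. If $\gamma<1$, the assertion now follows from \eqref{eq:low}.

Suppose that $\gamma=1$. Then $\partial_s^q\Omega\in V^1\calM'$, with class $v\in F^{n-q}$ in the unipotent part $\Gr_V^1\calM'$ of the limiting MHS. The map $s\colon\Gr_V^0\calM'\to\Gr_V^1\calM'$ is injective, and $s\partial_s$ is a nonzero multiple of $N$. Thus $Nv\neq0$, whereas $N$ vanishes on $F^{n-q+1}\Gr_V^1\calM'$ by \eqref{eq:low}. Since $N$ is strict, $Nv\notin F^{n-q}$. This gives $\ord\Omega_q=0$ and $\ord\Omega_{q+1}=-1$.
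\end{proof}

\section{Estimates for the Hodge norm}\label{sec:est}

\subsection{Iterated Higgs fields}
The first estimate is a metric form of the comparison between Higgs bundles in \cite{VZ01}. We keep the notation of \S\ref{ss:root}.

\begin{lem}\label{lem:dolb}
Give $Z_u$ a K\"ahler metric in the class of the polarization. Let $v_1,\dots,v_j$ be tangent vectors at $u$, and let $A_i\in A^{0,1}(T_{Z_u})$ represent their Kodaira--Spencer classes. Then
\[
\|\theta(v_1)\cdots\theta(v_j)\Omega\|^2\leq
c(n,m)\int_{Z_u}|A_1|^2\cdots|A_j|^2\,|\sigma|^{2/m}.
\]
\end{lem}

\begin{proof}
The maps $\phi\mapsto\tau\cdot\nu^*\phi$ from $\Omega_Z^p\otimes\omega_{Z/U}^{-1}$ to $\nu_*\Omega_Y^p$ respect the filtrations by forms from the base. They therefore commute with the associated connecting homomorphisms. These are contraction with the Kodaira--Spencer class on $Z$, and $\theta$ on $Y$. The section $1$ of $\Omega^n_{Z/U}\otimes\omega_{Z/U}^{-1}$ maps to $\Omega$. So, up to sign, the class in question is represented by $\tau\cdot\nu^*\phi$, where $\phi=A_1\lrcorner\cdots\lrcorner A_j\lrcorner 1$.

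Let $\kappa$ be the given K\"ahler form, and let $\kappa'$ be a K\"ahler form on $Y_u$ in the class of $\nu^*\kappa$. The Hodge norm of a primitive class of middle degree is at most the $L^2$ norm of any Dolbeault representative for the metric $\nu^*\kappa+\eps\kappa'$. For this metric, $|\nu^*\phi|\leq|\phi|\circ\nu$ pointwise. Letting $\eps\to0$ gives the estimate.
\end{proof}

In particular, the iterated Higgs fields of $\Omega$ remain bounded near parameters where $\operatorname{div}\sigma$ becomes singular, as long as $Z$ remains smooth over the base.

\subsection{A Schwarz lemma}
Chains of curvature inequalities such as \eqref{eq:chain} below are familiar from the study of hyperbolicity of moduli spaces \cite{Sch12,TY15}. We need a bound that retains the order of vanishing and is independent of the set $T$.

\begin{lem}\label{lem:schwarz}
Let $T$ be a finite set. Consider a polarized VHS on $\{0<|s|<4\}\setminus T$, quasi-unipotent at $0$, with $E^p=0$ for $p\notin[0,n]$. Let $\Omega$ be a holomorphic section of $E^n$ such that all the functions $h_j=\|\theta(s\partial_s)^j\Omega\|^2$ are bounded near $T$. If $\ord\theta(s\partial_s)^q\Omega\geq\beta$, then for every $\eps>0$,
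\[
h_q(s)\leq c(n,\eps)\,|s|^{2\beta-\eps}\sup_{1/3\leq|s'|\leq3}h_0(s')
\qquad(0<|s|\leq1).
\]
\end{lem}

\begin{proof}
Put $z=\log s$ and $\Box=\partial_z\partial_{\bar z}$. By (H1) and the Cauchy--Schwarz inequality, wherever $h_j>0$ we have
\begin{equation}\label{eq:chain}
\Box\log h_j\geq\frac{h_j}{h_{j-1}}-\frac{h_{j+1}}{h_j}.
\end{equation}
Here the first term is omitted for $j=0$, and $h_{n+1}=0$.

We first bound $h_j$ on the unit circle. Fix $z_1\in i\mathbb R$ and put $\rho=1-|z-z_1|^2$ on the disk $|z-z_1|\leq1$. Let $P$ be a polynomial whose zeros are the points of this disk lying over $T$. For $\eta>0$, the functions $\rho^{2j}|P|^{2\eta}h_j$ are continuous. Let $M_j$ be their maxima. If $j\geq1$ and $M_j>0$, the maximum is attained at an interior point not lying over $T$. Since $\Box\log\rho=-\rho^{-2}$, inequality \eqref{eq:chain} at that point gives
\[
\frac{M_j}{M_{j-1}}\leq2j+\frac{M_{j+1}}{M_j}.
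\]
Thus $M_j\leq n(n+1)M_{j-1}$ for all $j\geq1$. Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:circle}
\sup_{|s|=1}h_j\leq\bigl(n(n+1)\bigr)^j\sup_{1/3\leq|s|\leq3}h_0 .
\end{equation}

Now take $\eta=\eps/(2n+2)$ and put
\[
u_j=|s|^{-2\beta+2(n+1-j)\eta}h_j\qquad(q\leq j\leq n+1).
\]
These functions are bounded on the unit disk by (H2). From \eqref{eq:chain} we get $\Box u_j\geq-|s|^{2\eta}u_{j+1}$. Consequently, $u_j+\eta^{-2}(\sup u_{j+1})|s|^{2\eta}$ is bounded and is subharmonic outside a finite set. The maximum principle yields
\[
\sup_{|s|\leq1}u_j\leq\sup_{|s|=1}h_j+\eta^{-2}\sup_{|s|\leq1}u_{j+1}.
\]
Descending induction on $j$ and \eqref{eq:circle} complete the proof.
\end{proof}

\subsection{Kodaira--Spencer forms near the singular locus}
Let $Z\to S_0\times B$ be as in Theorem~\ref{thm:rigid}, and let $\Sigma\subset Z$ be its reduced nonsmooth locus. Over an affine neighborhood of $0$, embed $Z$ in the product $P$ of the base with $\PP^M$. Give the fibers the Fubini--Study metric. Fix small closed coordinate disks $\Delta\subset S_0$ around $0$ and $\Delta_B\subset B$. Over their product, let $\rho$ be the norm of a finite system of generators of a twist of $I_\Sigma$.

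\begin{lem}\label{lem:KS}
There is a constant $c$ with the following property. For each $\ell$ and all but finitely many $b\in\Delta_B$, the Kodaira--Spencer classes of $\partial_s$ and $\partial_b$ on $Z_{s,b}$ have representatives satisfying
\[
|A_s|=O(\rho^{-c}),\qquad |A_b|=O(\rho^{\ell-c}),
\]
uniformly in $s\in\Delta\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $G$ be a finite system of equations of $Z$ of the same degree. Let $J$ be the restriction of $dG$ to $T_{\PP^M}|_Z$. On $Z\setminus\Sigma$, it has constant rank and the same image as $dG$. Its Moore--Penrose inverse $J^+$ is therefore smooth and semialgebraic there. The \L ojasiewicz inequality gives
\[
|J^+|+|\bar\partial J^+|=O(\rho^{-c})
\]
for some $c$. For a smooth section $v$ of $T_P|_Z$, the field $v-J^+dG(v)$ is tangent to $Z\setminus\Sigma$ and has the same projection to the base as $v$. Taking $v=\partial_s$ and applying $\bar\partial$ along the fibers gives $A_s$.

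Over a dense open subset of $B$, the scheme $\Sigma^{(\ell)}$ is flat with fibers $\Sigma_b^{(\ell)}$. The scheme of $C$-isomorphisms between these fibers and a fixed one has countably many components, so by hypothesis one of them dominates $B$. Hence $\Sigma^{(\ell)}$ becomes a product over $C$ after a dominant \'etale base change of $B$. Near a general $b$, it thus carries a derivation that kills $s$ and lifts $\partial_b$.

Lift this derivation locally to holomorphic sections $v_i$ of $T_P|_Z$ projecting to $\partial_b$. Both $v_i-v_j$ and $dG(v_i)$ vanish modulo $I_\Sigma^\ell$. If $v=\sum\chi_iv_i$ for a partition of unity, then $\bar\partial v$ and $dG(v)$ are $O(\rho^\ell)$. The representative
\[
A_b=\bar\partial v-(\bar\partial J^+)\,dG(v)-J^+dG(\bar\partial v)
\]
satisfies the required bound.
\end{proof}

\section{The leading coefficient in the limiting MHS}\label{sec:lead}
Throughout this section, $Z\to S_0\times B$ is a deformation that is not birationally trivial. We may replace $B$ by a dense open subset of a finite cover. By semistable reduction, there is then a smooth projective variety $\ol Z\to C\times\ol B$ that agrees with $Z$ over $S\times B$ and for which $\pi\colon\ol Z\to\ol B$ has reduced simple normal crossing fibers. Put $K=K_{\ol Z/C\times\ol B}$ and fix a point $x\in\ol B$.

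\subsection{A pluricanonical form with a zero}
We use two positivity theorems for fibrations $g$ over a smooth projective curve.
\begin{itemize}
\item If the total space is smooth and projective, the general fiber has semiample canonical bundle, and $g$ is not birationally isotrivial, then $\deg g_*\omega_g^k>0$ for some $k$ \cite[Theorem~1.1]{Kaw85}.
\item If $\Gamma$ is a log canonical boundary on the projective total space and $k(K_g+\Gamma)$ is Cartier, then $g_*\calO(k(K_g+\Gamma))$ is nef \cite[Theorem~1.1]{Fuj17}.
\end{itemize}
Recall also that on a curve of genus $g$, a nef bundle twisted by a line bundle of degree at least $2g$ is globally generated. The next argument is a version of Viehweg's method for passing from weak positivity to ampleness.

\begin{lem}\label{lem:sections}
There are arbitrarily divisible integers $m$, and divisors $M$ pulled back from $C$, such that
\[
V=\mathrm H^0(\ol Z,\,mK+M-\pi^*x)
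\]
generates the direct image on $C$ of $\calO_{\ol Z_b}(mK+M)$ for general $b$.
\end{lem}

\begin{proof}
For uncountably many $s$, some bundle $\pi_*\calO_{\ol Z_s}(kK)$ has a semistable subbundle of positive slope. The images of its symmetric powers under multiplication are nonzero, and their slopes tend to infinity. So $m_1K-\pi^*x$ has a nonzero section on $\ol Z_s$ for some $m_1$. One value of $m_1$ works for infinitely many $s$, hence for the generic point of $C$. We obtain an effective divisor
\[
D\sim m_1K+M_1-\pi^*x,
\]
with $M_1$ pulled back from $C$.

Let $\Theta$ be the sum of two general fibers of $\ol Z\to C$. Choose a rational $\eps>0$ such that $(\ol Z,\eps D+\Theta)$ is log canonical. For divisible $k$, put
\[
L=k(K_{\ol Z/\ol B}+\eps D+\Theta)\sim mK+M-k\eps\,\pi^*x,
\]
where $m=k(1+\eps m_1)$ and $M=k(K_C+\Theta+\eps M_1)$. Since $\pi_*\calO(L)$ is nef, $V$ surjects onto $\mathrm H^0(\ol Z_b,mK+M)$ for general $b$ as soon as $k\eps>2g(\ol B)$. For such $b$, the direct image of $\calO_{\ol Z_b}(k(K+\eps D))$ on $C$ is nef. The direct image of $\calO_{\ol Z_b}(mK+M)$ is its twist by a line bundle of degree $2g(C)k$, so it is globally generated.
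\end{proof}

Trivialize $M$ near $0$. As $Z_b$ has canonical singularities, its pluricanonical forms agree with those of $\ol Z_b$. For suitable $m$, the space $V$ therefore generates the invertible sheaf $\omega^{[m]}_{Z_b/S_0}$ near $Z_{0,b}$ for very general $b$. Fix a very general $\sigma\in V$. Section~\ref{sec:pole} then applies to $\sigma|_{Z_b}$ for very general $b$.

The construction of \S\ref{ss:root} gives a VHS on a dense Zariski open subset $U\subset S\times B$. Let $B^\circ\subset B\setminus\{x\}$ be a dense open subset such that the complement of $U$ equals $\{s=0\}$ near $\{0\}\times B^\circ$. After putting $s=t^r$, the restriction of the canonical extension to $t=0$ is a variation of MHS $\calH$ on $B^\circ$.

Fix $q$ with $\Omega_q\neq0$. By regularity of the Gauss--Manin connection, $\Omega_q$ is meromorphic along $t=0$. Let $\beta$ be its generic order, and define the \textbf{leading coefficient}
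\[
e=(s^{-\beta}\Omega_q)|_{t=0}\in\mathrm H^0(B^\circ,\Gr_F^{n-q}\calH),\qquad e\neq0 .
\]
Canonical extensions at the points of $\ol B\setminus B^\circ$ are taken on local covers that make the monodromy unipotent.

\subsection{Regularity of the leading coefficient}

\begin{prop}\label{prop:regular}
The section $e$ is holomorphic in the canonical extension at every point of $\ol B\setminus B^\circ$, and it vanishes at $x$.
\end{prop}

\begin{proof}
Let $y\in\ol B\setminus B^\circ$, with local coordinate $b$. Put $d=1/m$ if $y=x$, and $d=0$ otherwise. After multiplying $s$ by a constant, we may assume that $\{0<|s|<4\}$ is a punctured coordinate disk in $S$ on which $M$ is trivial. We may also assume that it contains no critical value of the projection to $C$ of any stratum of $\pi^{-1}(y)$.

Near each point of $\pi^{-1}(y)$ over the annulus $1/3\leq|s|\leq3$, there are coordinates $s,z_0,\dots,z_n$ with $b=z_0\cdots z_k$. In these coordinates,
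\[
\sigma=b^{md}\varphi\cdot\Bigl(\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_k}{z_k}\wedge dz_{k+1}\wedge\cdots\wedge dz_n\Bigr)^{m}
\]
with $\varphi$ holomorphic. Hence $\|\Omega\|^2=O\bigl(|b|^{2d}\,|\log|b||^n\bigr)$ uniformly on the annulus.

For small $b\neq0$, the family $Z_b$ is smooth over $0<|s|<4$, and the VHS is defined outside a finite set $T_b$. By Lemma~\ref{lem:dolb}, all iterated Higgs fields of $\Omega$ are bounded near $T_b$. Moreover, $\ord(s^q\Omega_q)\geq\beta+q$. Put $\xi=s^{-\beta}\Omega_q$. Lemma~\ref{lem:schwarz} gives, for every $\eps>0$,
\begin{equation}\label{eq:uniform}
\|\xi\|^2\leq c_\eps\,|s|^{-\eps}\,|b|^{2d}\,|\log|b||^n\qquad(0<|s|\leq1),
\end{equation}
with $c_\eps$ independent of $b$.

Since the complement of $U$ is algebraic, $U$ contains a region $0<|s|<|b|^{a_0}$ near $(0,y)$. We can thus choose $a,r'$ such that the substitution
\[
t=uw^a,\qquad b=w^{r'}
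\]
pulls the VHS back to one with unipotent monodromy on a small $(\Delta^*)^2$. The section $\xi$ is holomorphic in its canonical extension where $w\neq0$. On each slice $u=u_0\neq0$, estimate \eqref{eq:uniform} and (H2) show that $\xi$ is holomorphic at $w=0$, and that it vanishes there if $y=x$. The corresponding Laurent coefficients in $w$ therefore vanish identically in $u$. So $\xi$ is holomorphic on the bidisk, and it is divisible by $w$ if $y=x$.

Finally, restrict to $u=0$. The connections on this restriction defined by the parameters $t$ and $u$ differ by a multiple of $N\,dw/w$. They have the same canonical extension and agree on $\Gr^W$. The assertion follows from (H3).
\end{proof}

We combine this with the following case of the negativity theorem of \cite{Zuo00}.

\begin{lem}\label{lem:negative}
Let $e'$ be a nonzero section of a Hodge bundle of a polarized complex VHS on $B^\circ$ with quasi-unipotent local monodromy. Suppose that $e'$ is holomorphic in the canonical extension and vanishes at $x$. Then $\theta e'\neq0$.
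\end{lem}

\begin{proof}
Otherwise $\log\|e'\|$ is subharmonic by (H1). By (H2), near each puncture it is at most $\eps\log|b|^{-1}+O(1)$ for every $\eps>0$. It therefore extends to a subharmonic function on $\ol B$, which must be constant. But it tends to $-\infty$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that the deformation is not birationally trivial. By Proposition~\ref{prop:pole}, we can choose $q$ with $\beta<0$. Take $\Delta_B\subset B^\circ$ and $c$ as in Lemma~\ref{lem:KS}. After enlarging $c$, the \L ojasiewicz inequality also gives $|\sigma|^{2/m}=O(\rho^{-c})\,dV$, where $dV$ is the Fubini--Study volume form of the fibers. Choose $\ell\geq(q+2)c$. For all but finitely many $b\in\Delta_B$, Lemmas~\ref{lem:dolb} and~\ref{lem:KS} give
\[
\|\theta(\partial_b)\Omega_q\|^2
=O\Bigl(\int_{Z_{s,b}}\rho^{2(\ell-c)-2qc-c}\,dV\Bigr)=O(1)\qquad(s\to0).
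\]
Hence $\theta(\partial_b)(s^{-\beta}\Omega_q)$ has positive order, and $\theta e$ vanishes at $b$. It follows that $\theta e=0$ on $B^\circ$.

Let $k$ be minimal with $e\in W_k\Gr_F^{n-q}\calH$. Its image $e'$ in $\Gr_F^{n-q}\Gr_k^W\calH$ is nonzero and satisfies $\theta e'=0$. By Proposition~\ref{prop:regular} and (H3), it is holomorphic in the canonical extension and vanishes at $x$. This contradicts Lemma~\ref{lem:negative}.
\end{proof}

\section{Isolated singularities}\label{sec:iso}
We recall three facts about an isolated critical point $p$ with smallest spectral number $\alpha=q+\gamma$, where $0<\gamma\leq1$ \cite{Ste77,Var82,SS85,Sai94}. Put $\lambda=e^{-2\pi i\alpha}$.
\begin{enumerate}
\item Restriction from the limiting cohomology of a projective degeneration to $\mathrm H^n(F_p)$ is a morphism of MHS compatible with monodromy.
\item For $j\in\mathbb Z$, the multiplicity of $\alpha+j$ in the spectrum is $\dim\Gr_F^{n-q-j}\mathrm H^n(F_p)_\lambda$. In particular, $F^{n-q+1}\mathrm H^n(F_p)_\lambda=0$.
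\item If $ds\wedge\Omega$ does not vanish at $p$, then the class of $\Omega$ in the cohomology of the Milnor fibers has order exactly $\alpha-1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
We use the construction of Section~\ref{sec:lead}. By Lemma~\ref{lem:minexp}, both $\Omega_q$ and $\nabla_{\partial_s}^q\Omega$ have generic order $\gamma-1$. The leading coefficient $\widetilde e\in F^{n-q}\calH_\lambda$ of $\nabla^q_{\partial_s}\Omega$ lifts the leading coefficient $e$ of $\Omega_q$.

Pass to a finite cover of $B^\circ$ and shrink it, so that $p$ and a point above it on the cyclic cover vary in sections along which the Milnor fibration is locally trivial. Proposition~\ref{prop:regular} remains valid, with $x$ replaced by a point above it. Since $\sigma(p)\neq0$, the cyclic cover is \'etale over $p$ and $ds\wedge\Omega$ does not vanish there. Let $\mathcal Q$ be the image of
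\[
\calH\longrightarrow\calH_\lambda\longrightarrow\mathrm H^n(F_p)_\lambda .
\]
This map is flat and is a morphism of MHS on each fiber. Thus every $\Gr^W_k\mathcal Q$ is a quotient of $\Gr^W_k\calH$, and hence a polarizable complex VHS.

By (3), the restriction of $\Omega$ has order $\alpha-1$. Differentiation lowers a nonzero order by exactly one, so the restriction of $\nabla_{\partial_s}^q\Omega$ has order $\gamma-1$. Therefore $\widetilde e$ has nonzero image in $\mathcal Q$. By (2), the map $F^{n-q}\calH\to\mathcal Q$ factors through $\Gr_F^{n-q}\calH$, and the same is then true for the canonical extensions. By Proposition~\ref{prop:regular}, the image of $\widetilde e$ is holomorphic in the canonical extension of $\mathcal Q$ and vanishes at $x$.

Let $W_k\mathcal Q$ be the smallest step of the weight filtration containing this image, and let $e'\in F^{n-q}\Gr^W_k\mathcal Q$ be its class. Then $e'\neq0$, and Lemma~\ref{lem:negative} gives $\theta e'\neq0$. So both $\Gr_F^{n-q}\Gr^W_k\mathcal Q$ and $\Gr_F^{n-q-1}\Gr^W_k\mathcal Q$ are nonzero. Since the fibers of $\mathcal Q$ are mixed Hodge substructures of $\mathrm H^n(F_p)_\lambda$, the theorem follows.
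\end{proof}

\section{Finiteness and examples}\label{sec:fin}
We use boundedness in the form established in the proof of \cite[Theorem~1.6]{KL10}. There are a scheme $T$ of finite type and a smooth canonically polarized family over $S\times T$ in which every such family over $S$ with Hilbert polynomial $h$ occurs. Let $M_h$ be the coarse moduli space of the fibers.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We first show that the families in question give only finitely many maps $S\to M_h$. By Noetherian induction, we may assume that $T$ is integral and that the relevant parameters are dense in $T$, and we are free to shrink $T$.

Take the relative canonical model over $S_0\times T$ \cite{BCHM}. After shrinking $T$, it is flat, and its members $\ol X_t$ have canonical singularities and relatively ample canonical class. They are therefore the relative canonical models of the $X_t$. Conditions (a) and (b) are constructible, so we may assume that every member satisfies Assumption~\ref{assum}.

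Choose $m$ such that the relative sheaf $\omega^{[m]}$ over $T$ is invertible. The sheaf $\omega^{[m]}_{\ol X_t}$ is the double dual of $(\Omega_{\ol X_t}^{n+1})^{\otimes m}$, and this construction commutes with completion. An isomorphism $\widehat X_t\cong\widehat X_{t_0}$ thus induces isomorphisms $\Sigma_t^{(\ell)}\cong\Sigma_{t_0}^{(\ell)}$ that preserve an ample line bundle. Such isomorphisms are parametrized by a scheme of finite type. Hence, for each $\ell$, the schemes $\Sigma_t^{(\ell)}$ are mutually isomorphic over $C$ for all $t$ in a dense open subset $T_\ell\subset T$.

Join two very general points of $T$ by an irreducible curve. It meets every $T_\ell$, so Theorem~\ref{thm:rigid} applies to a dense affine open subset of its normalization. Birational canonically polarized manifolds are isomorphic, and $M_h$ is separated. So the two points give the same map $S\to M_h$. It follows that $S\times T\to M_h$ is independent of $t$, which proves the first claim.

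It remains to bound the families $X'\to S$ having the same map to $M_h$ as a given family $X\to S$. The scheme $\operatorname{Isom}_S(X,X')$ is finite, unramified and surjective over $S$. It has a component that is finite \'etale over $S$, of degree at most the order of the automorphism group of the geometric generic fiber of $X$. As $\pi_1(S)$ is finitely generated, there is a single finite Galois cover $S'\to S$ over which all such $X'$ become isomorphic to $X$. They are classified by the finite set $\mathrm H^1(\operatorname{Gal}(S'/S),\operatorname{Aut}_{S'}(X_{S'}))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Argue in the same way. After shrinking $T$, all $\ol X_t$ are smooth and their critical points vary with constant Milnor number. Their spectra are then constant \cite{Ste85}, so the spectral condition holds for every $t$. Now use Theorem~\ref{thm:isolated} in place of Theorem~\ref{thm:rigid}.
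\end{proof}

\begin{ex}[Products]
Let $X'\to S$ be a family of curves of genus at least two, and let $C_b$ be a varying curve of genus at least two. The products $X'\times C_b$ give infinitely many families with the same Hilbert polynomial. If $X'$ extends smoothly over $0$, then $\widehat X$ is empty, so Theorem~\ref{thm:finite} does need a singular fiber. If $X'$ has a Lefschetz fiber over $0$, then the local equation along $\Sigma$ is $z_0z_1=s$ for every $b$. So the pointwise analytic type of a non-isolated singularity is not enough. The parameter is recorded by $\Sigma$, which is a union of copies of $C_b$.
\end{ex}

\begin{ex}[Cones]
Let $P_b(z_0,\dots,z_n)$ define smooth hypersurfaces of degree $d\geq n+3$ that vary in moduli. The equation
\[
P_b(z_0,\dots,z_n)+s\,z_{n+1}^d=0\quad\text{in }\PP^{n+1}
\]
defines a deformation over $S=\mathbb C^*$ that is not birationally trivial. Its members are smooth, and the central fiber is singular only at the vertex. There $\alpha=(n+1)/d$, and the multiplicity of $\alpha+1$ is the dimension of the degree $d$ part of the Jacobian ring of $P_b$. Thus the spectral condition cannot be omitted from Corollary~\ref{cor:gap}. A Calabi--Yau variant that is also non-isotrivial in $s$ is given in \cite{SYZ}.
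\end{ex}

\begin{rmk}\label{rmk:open}
Conditions (a) and (b) enter the proof of Theorem~\ref{thm:rigid} only through Proposition~\ref{prop:pole}. That proposition can fail when $X_0$ is klt and $\ol X$ is singular. For example, a nodal degeneration of surfaces admits a simultaneous resolution after a quadratic base change, and then no $\Omega_j$ has a pole. We do not know whether Theorem~\ref{thm:finite} holds for such fibers.
\end{rmk}

\begin{thebibliography}{BCHM10}

\bibitem[Ara71]{Ara71} S.~J. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1269--1293.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BV00]{BV00} E.~Bedulev and E.~Viehweg, \emph{On the Shafarevich conjecture for surfaces of general type over function fields}, Invent. Math. \textbf{139} (2000), 603--615.

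\bibitem[CKS86]{CKS86} E.~Cattani, A.~Kaplan, and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem[DMST06]{DMST} A.~Dimca, Ph.~Maisonobe, M.~Saito, and T.~Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. \textbf{336} (2006), 901--924.

\bibitem[Fuj17]{Fuj17} O.~Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. \textbf{74} (2017), 73--118.

\bibitem[JSZ20]{JSZ} A.~Javanpeykar, R.~Sun, and K.~Zuo, \emph{The Shafarevich conjecture revisited: Finiteness of pointed families of polarized varieties}, arXiv:2005.05933.

\bibitem[Kas86]{Kas86} M.~Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{22} (1986), 991--1024.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

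\bibitem[KL10]{KL10} S.~J. Kov\'acs and M.~Lieblich, \emph{Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math. \textbf{172} (2010), 1719--1748; corrected version, \textbf{173} (2011), 585--617.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kov05]{Kov05} S.~J. Kov\'acs, \emph{Strong non-isotriviality and rigidity}, Recent progress in arithmetic and algebraic geometry, Contemp. Math., vol.~386, Amer. Math. Soc., 2005.

\bibitem[MP20]{MP20} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[Par68]{Par68} A.~N. Parshin, \emph{Algebraic curves over function fields. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1191--1219.

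\bibitem[Pat14]{Pat14} Zs.~Patakfalvi, \emph{Arakelov--Parshin rigidity of towers of curve fibrations}, Math. Z. \textbf{278} (2014), 859--892.

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai94]{Sai94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sch12]{Sch12} G.~Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012), 1--56.

\bibitem[SS85]{SS85} J.~Scherk and J.~Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985), 641--665.

\bibitem[Ste77]{Ste77} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~525--563.

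\bibitem[Ste85]{Ste85} J.~Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

\bibitem[SYZ26]{SYZ} R.~Sun, C.~Yu, and K.~Zuo, \emph{Rigidity criterion for certain Calabi--Yau families}, arXiv:2601.17894.

\bibitem[TY15]{TY15} W.-K. To and S.-K. Yeung, \emph{Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of Math. \textbf{181} (2015), 547--586.

\bibitem[Var82]{Var82} A.~N. Varchenko, \emph{Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR Izv. \textbf{18} (1982), 469--512.

\bibitem[Vie01]{Vie01} E.~Viehweg, \emph{Positivity of direct image sheaves and applications to families of higher dimensional manifolds}, ICTP Lect. Notes \textbf{6} (2001), 249--284.

\bibitem[VZ01]{VZ01} E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

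\bibitem[VZ03]{VZ03} E.~Viehweg and K.~Zuo, \emph{Discreteness of minimal models of Kodaira dimension zero and subvarieties of moduli stacks}, Surv. Differ. Geom. \textbf{8} (2003), 337--356.

\bibitem[Zha04]{Zha04} Y.~Zhang, \emph{Rigidity for families of polarized Calabi--Yau varieties}, J. Differential Geom. \textbf{68} (2004), 185--222.

\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.

\end{thebibliography}
\end{document}
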